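\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\End{End}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\re{Re}
\numberwithin{equation}{section}

\title[The Lejmi--Upmeier theorem by integration by parts]{Almost K\"ahler 4-manifolds of constant non-negative Hermitian holomorphic sectional curvature, without Seiberg--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lejmi and Upmeier used Seiberg--Witten theory to prove that a closed almost K\"ahler $4$-manifold is K\"ahler if its Hermitian connection has constant holomorphic sectional curvature $k\geq 0$. We derive their theorem from the Bianchi identities and Stokes' theorem. Three integrations by parts combine into a sum of squares, which forces the torsion to vanish. The method also covers pointwise constant $k\geq0$, and $k<0$ when the Ricci tensor is $J$-invariant.
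\end{abstract}

\maketitle

\section{Introduction}

Curvature conditions that make a closed almost K\"ahler manifold K\"ahler have been sought since Goldberg \cite{Go} conjectured that the Einstein condition is one. Sekigawa \cite{Se} confirmed this for non-negative scalar curvature by means of an integral formula. In dimension four, Seiberg--Witten theory later supplied a much deeper tool: by work of Taubes \cite{Ta}, Liu \cite{Liu} and Lalonde--McDuff \cite{LM}, a closed symplectic $4$-manifold $(M,F)$ with $c_1\cdot[F]>0$ is rational or ruled.

Lejmi and Upmeier \cite{LU} applied this tool to manifolds of constant Hermitian holomorphic sectional curvature, a condition treated for complex surfaces in \cite{BG,ADM}. They show that the metric is self-dual, compute the signature and the Euler characteristic by Chern--Weil theory, and compare the outcome with the list of rational and ruled surfaces. Kim \cite{Kim} has since given a second proof, using an inequality of LeBrun \cite{Le} for the Weyl functional. It passes through the same symplectic classification. We know of no other proof.

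In this note we show that integration by parts is enough. No gauge theory, characteristic classes or classification of surfaces is needed.

\subsection{Overview of results}

Let $(M,g,J,F)$ be a connected almost K\"ahler $4$-manifold with Levi-Civita connection $\nabla^g$. Its Hermitian connection is
\begin{equation}\label{connection}
\nabla_XY=\nabla^g_XY-\tfrac12J(\nabla^g_XJ)Y,
\end{equation}
and the Hermitian holomorphic sectional curvature of a unit vector $X$ is $H(X)=g(R^\nabla_{X,JX}JX,X)$, where $R^\nabla_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We call $H$ \emph{pointwise constant} if it equals a function $k$ on $M$, and \emph{globally constant} if moreover $dk=0$.

\begin{theorem}[Lejmi--Upmeier]\label{main}
Suppose that $M$ is closed and $H$ is globally constant, equal to $k\geq0$. Then $M$ is K\"ahler--Einstein. Up to holomorphic isometry it is
\begin{description}
\item[($k>0$)] $\C P^2$ with a Fubini--Study metric;
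\item[($k=0$)] a flat complex torus or a flat hyperelliptic surface, that is, a free quotient of such a torus by a finite group of holomorphic isometries.
\end{description}
\end{theorem}

We obtain this from an inequality which appears to be new. If $\tau$ denotes the torsion of $\nabla$, normalized as in \eqref{torsion}, then for globally constant $k$ of either sign
\begin{equation}\label{intro-ineq}
\int_M|\tau|^4\bigl(3k+2|\tau|^2\bigr)\leq0.
\end{equation}

Theorem~\ref{main} is the main theorem of the 2017 preprint of \cite{LU}. The journal version allows $k$ to vary, and both versions contain a result for $k<0$. Once Theorem~\ref{main} is proved, we recover these statements too.

\begin{theorem}[Lejmi--Upmeier]\label{pointwise}
Suppose that $M$ is closed, that $H=k$ is pointwise constant, and that either
\begin{enumerate}
\item $k\geq0$ everywhere, or
\item $k<0$ everywhere and the Ricci tensor is $J$-invariant.
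\end{enumerate}
Then $M$ is K\"ahler and $k$ is constant. Thus $M$ is as in Theorem~\ref{main} in the first case, and a compact quotient of the complex hyperbolic plane in the second.
\end{theorem}

\subsection{Strategy of proof}

Section~\ref{sec:prelim} sets up unitary moving frames, as in \cite{TWY}. In Section~\ref{sec:curv} the first Bianchi identity is used to write the curvature in terms of $k$, $\tau$ and $\nabla\tau$. This step is a reformulation of the pointwise results of \cite{LU}, which go back to Balas \cite{Ba} in the Hermitian case.

We depart from \cite{LU} in the use of the second Bianchi identity. In Section~\ref{sec:integral} we test it against a derivative of the trace-free part of $\tau\tau^*$, and we add two Bochner formulas of standard type. The nearest precedent is the formula of Apostolov and Dr\u{a}ghici \cite[Remark~2]{AD}, who pair the Bach tensor with the Ricci tensor under the assumption that the latter is $J$-invariant. Without that assumption there are extra terms of no definite sign. The point of Section~\ref{sec:proofs} is that the two Bochner formulas complete these terms to a sum of squares.

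\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Let $E=T^{1,0}M$, and let $\theta=(\theta^1,\theta^2)^T$ be a local unitary coframe, regarded as an $E$-valued $1$-form. Put
\[
\theta^{12}=\theta^1\wedge\theta^2,\qquad
\Sigma_{ij}=\theta^i\wedge\bar\theta^j,\qquad
\sigma=\tr\Sigma=-\sqrt{-1}\,F,\qquad
\vol=\theta^{12}\wedge\bar\theta^{12}.
\]
The matrix $\Sigma$ is a globally defined $\End E$-valued $2$-form. Repeated indices are summed, and ${}^*$ is the conjugate transpose. For two arrays of components, $\langle a,b\rangle$ is the \emph{real part} of their Hermitian product and $|a|^2=\langle a,a\rangle$. We identify $4$-forms with functions by means of $\vol$. Then
\begin{equation}\label{wedge}
\bar\theta^l\wedge\theta^m\wedge\Sigma_{ij}=\delta_{lm}\delta_{ij}-\delta_{li}\delta_{mj},
\qquad
\bar\theta^l\wedge\theta^m\wedge\sigma=\delta_{lm}.
\end{equation}
We write $D$ for the exterior covariant derivative of $\nabla$. For a section $s$ of a bundle associated with $E$, we split $Ds$ into $\partial s=s_{,m}\theta^m$ and $\bar\partial s=s_{,\bar m}\bar\theta^m$.

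\subsection{Torsion}

As is well known, $dF=0$ implies $\nabla^g_{JX}J=-J\nabla^g_XJ$. By \eqref{connection}, the torsion of $\nabla$ is therefore complex anti-linear in each argument. This means that
\begin{equation}\label{torsion}
D\theta=\tau\,\bar\theta^{12},
\end{equation}
where $\tau=(\tau_1,\tau_2)^T$ is a section of $E\otimes\Lambda^{0,2}\cong E\otimes\det E$. If $\tau=0$, then $\nabla=\nabla^g$ and $M$ is K\"ahler. From \eqref{torsion} we get
\begin{equation}\label{Dforms}
D\Sigma=0,\qquad d\sigma=0,\qquad
D\bar\theta^{12}=\theta^{12}\wedge(\bar\tau_1\bar\theta^2-\bar\tau_2\bar\theta^1).
\end{equation}
We shall use the following quantities built from $\tau$:
\[
u=|\tau|^2,\qquad
\phi=\tau\tau^*-\tfrac u2I,\qquad
\psi=\phi_{ij,i}\,\theta^j,\qquad
P_{ij}=\tau_{i,j}.
\]
Thus $\phi$ is a trace-free Hermitian endomorphism of $E$, and $\psi$ is its divergence.

A frame is \emph{adapted} at a point if $\tau=(\sqrt u,0)^T$ there, so that $\phi=\operatorname{diag}(\frac u2,-\frac u2)$. Such frames exist at every point. They serve only to evaluate tensors at that point, so the zeros of $\tau$ need no special care.

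\subsection{Curvature}

The curvature $\Omega$ of $E$ is a skew-Hermitian matrix of $2$-forms. We have $D^2X=[\Omega,X]$ for sections $X$ of $\End E$, and $D^2\tau=(\Omega+\tr\Omega)\tau$. The Bianchi identities are
\[
\Omega\wedge\theta=D(\tau\,\bar\theta^{12}),\qquad D\Omega=0.
\]
The condition $H=k$ says that $Z^*\Omega(Z,\bar Z)Z=k|Z|^4$ for all $Z\in E$.

\section{The curvature in terms of the torsion}\label{sec:curv}

From now on $H=k$ is pointwise constant, and we put $v=\frac k2-\frac u4$.

\begin{lemma}\label{curvature}
We have $\Omega=R+P\,\bar\theta^{12}-P^*\theta^{12}$, where
\begin{equation}\label{R}
R=v\,\Sigma+\tfrac12\phi\,\sigma+\bigl((k-v)\sigma-\tfrac12\tr(\phi\Sigma)\bigr)I.
\end{equation}
In an adapted frame,
\begin{equation}\label{Radapted}
R=\begin{pmatrix}
k\Sigma_{11}+(v+u)\Sigma_{22}&v\Sigma_{12}\\
v\Sigma_{21}&v\Sigma_{11}+k\Sigma_{22}
\end{pmatrix}.
\end{equation}
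\end{lemma}

\begin{proof}
The $(1,2)$-part of the first Bianchi identity gives $\Omega^{0,2}=P\bar\theta^{12}$, and hence $\Omega^{2,0}=-P^*\theta^{12}$. By \eqref{Dforms}, its $(2,1)$-part reads $\Omega^{1,1}\wedge\theta=(u\,\theta^{12}\wedge\bar\theta^2,\,0)^T$ in an adapted frame.

Define $R$ by \eqref{R}, which in that frame is \eqref{Radapted}. This matrix is skew-Hermitian and satisfies $R\wedge\theta=(u\,\theta^{12}\wedge\bar\theta^2,\,0)^T$. Moreover
\[
Z^*R(Z,\bar Z)Z=k|Z_1|^4+(4v+u)|Z_1Z_2|^2+k|Z_2|^4=k|Z|^4.
\]
Write $(\Omega^{1,1}-R)_{ij}=S_{ijml}\,\theta^m\wedge\bar\theta^l$. Since $(\Omega^{1,1}-R)\wedge\theta=0$, the array $S$ is symmetric in $j,m$. Since $\overline{S_{ijml}}=S_{jilm}$, it is also symmetric in $i,l$. It is therefore determined by the polynomial $S_{ijml}\bar Z_iZ_jZ_m\bar Z_l$, which vanishes. So $S=0$.
\end{proof}

\section{Integral formulas}\label{sec:integral}

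From now on $M$ is closed.

\subsection{The second Bianchi identity}

\begin{lemma}\label{bianchi}
Every Hermitian section $X$ of $\End E$ satisfies
\[
\int_M\tr(\bar\partial X\wedge DR)+2\langle\tau_mX_{,m},P\rangle+\tr\bigl(X[P,P^*]\bigr)=0.
\]
\end{lemma}

\begin{proof}
Let $\Omega'=P\bar\theta^{12}-P^*\theta^{12}$. The second Bianchi identity says $D\Omega'=-DR$, so
\[
d\tr(\bar\partial X\wedge\Omega')=\tr(\bar\partial X\wedge DR)+\tr(D\bar\partial X\wedge\Omega').
\]
By \eqref{torsion} and $D\bar\partial X=[\Omega,X]-D\partial X$,
\[
(D\bar\partial X)^{2,0}=\bar\tau_mX_{,\bar m}\,\theta^{12},\qquad
(D\bar\partial X)^{0,2}=\bigl([P,X]-\tau_mX_{,m}\bigr)\bar\theta^{12}.
\]
As $X_{,\bar m}=(X_{,m})^*$, we find $\tr(D\bar\partial X\wedge\Omega')=2\re\tr(\tau_mX_{,m}P^*)+\tr(X[P,P^*])$. Now apply Stokes' theorem.
\end{proof}

\subsection{Three formulas}

Consider the functions
\begin{align*}
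Q_1&=\tfrac12|\partial\phi|^2+\tfrac14\langle\partial u,\psi\rangle+2\langle\tau_m\phi_{,m},P\rangle+\tr\bigl(\phi[P,P^*]\bigr),\\
Q_2&=2|\psi|^2-|\partial\phi|^2,\\
Q_3&=2\langle\partial u,\tau^*\partial\tau\rangle-|\partial u|^2+u\bigl(|\partial\tau|^2-|\bar\partial\tau|^2\bigr).
\end{align*}

\begin{proposition}\label{three}
We have
\[
\int_MQ_1=\frac12\int_M\langle\partial k,\psi\rangle,\qquad
\int_MQ_2=\int_Mvu^2,\qquad
\int_MQ_3=\int_Mu^2(3k+3v+2u).
\]
\end{proposition}

\begin{proof}
\emph{First formula.} By \eqref{R} and \eqref{Dforms}, $DR=dv\wedge\Sigma+\frac12D\phi\wedge\sigma$ modulo multiples of $I$. Since $\phi$ is trace-free, \eqref{wedge} gives
\[
\tr(\bar\partial\phi\wedge DR)=\tfrac12|\partial\phi|^2-v_{,j}\bar\psi_j.
\]
Take $X=\phi$ in Lemma~\ref{bianchi}, pass to real parts, and insert $v=\frac k2-\frac u4$.

\emph{Second formula.} We integrate
\[
d\tr(\phi\,D\phi\wedge\Sigma)=\tr(D\phi\wedge D\phi\wedge\Sigma)+\tr\bigl(\phi[R,\phi]\wedge\Sigma\bigr).
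\]
By \eqref{wedge}, the first term on the right is the sum over $l,m$ of the entries $[\phi_{,m},\phi_{,\bar l}]_{ml}$. Trace-free $2\times2$ matrices satisfy $[A,B]=2AB-\tr(AB)I$, so this sum is $2|\psi|^2-|\partial\phi|^2=Q_2$. By \eqref{Radapted}, the second term is $-vu^2\,\Sigma_{12}\wedge\Sigma_{21}=-vu^2$.

\emph{Third formula.} We integrate
\[
d(u\,\tau^*D\tau\wedge\sigma)=\bigl(du\wedge\tau^*D\tau+u\,D\tau^*\wedge D\tau+u\,\tau^*(R+\tr R)\tau\bigr)\wedge\sigma.
\]
By \eqref{wedge} and $\tau^*\bar\partial\tau=\overline{\partial u-\tau^*\partial\tau}$, the first two terms give $Q_3$. By \eqref{Radapted}, the last is $u^2(2R_{11}+R_{22})\wedge\sigma=-u^2(3k+3v+2u)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{A sum of squares}

\begin{proposition}\label{key}
On a closed almost K\"ahler $4$-manifold with $H=k$ pointwise constant,
\[
\int_M2\bigl|\psi+\tfrac14\partial u\bigr|^2+\tfrac{11}8|\partial u|^2+u^2(3k+2u)\;\leq\;2\int_M\langle\partial k,\psi\rangle.
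\]
\end{proposition}

\begin{proof}
Let $Q=4Q_1+3Q_2-Q_3$. By Proposition~\ref{three},
\[
\int_MQ+u^2(3k+2u)=2\int_M\langle\partial k,\psi\rangle,
\]
so it remains to bound $Q$ from below at each point. In an adapted frame put
\[
w_m=u_{,m},\qquad a_m=\sqrt u\,\tau_{1,m},\qquad b_m=\sqrt u\,\tau_{2,m},\qquad c_m=\sqrt u\,\overline{\tau_{2,\bar m}}.
\]
Then $\sqrt u\,\overline{\tau_{1,\bar m}}=w_m-a_m$ and
\[
\sqrt u\,P=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix},\qquad
\phi_{,m}=\begin{pmatrix}\frac12w_m&c_m\\b_m&-\frac12w_m\end{pmatrix},\qquad
\begin{aligned}\psi_1&=b_2+\tfrac12w_1,\\ \psi_2&=c_1-\tfrac12w_2.\end{aligned}
\]
From this we read off
\begin{align*}
|\partial\phi|^2&=\tfrac12|w|^2+|b|^2+|c|^2,\\
Q_3&=4\langle w,a\rangle-2|w|^2+|b|^2-|c|^2,\\
2\langle\tau_m\phi_{,m},P\rangle&=\langle w_1,a_1-b_2\rangle+2\langle c_1,a_2\rangle+2|b_1|^2,\\
\tr\bigl(\phi[P,P^*]\bigr)&=|a_2|^2-|b_1|^2.
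\end{align*}
In $Q$ the terms containing $a_1$ and $|c|^2$ cancel, leaving
\[
Q=6|\psi|^2+\langle w,\psi\rangle+\tfrac32|w|^2+2|b_1|^2-2|b_2|^2-4\langle w_1,b_2\rangle+4|a_2|^2+8\langle a_2,\psi_2\rangle.
\]
Split off $4|\psi|^2=|2b_2+w_1|^2+4|\psi_2|^2$ from the first term to obtain
\[
Q=2\bigl|\psi+\tfrac14w\bigr|^2+\tfrac{11}8|w|^2+2|b|^2+|w_1|^2+4|a_2+\psi_2|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For constant $k$ the right side in Proposition~\ref{key} vanishes, which gives \eqref{intro-ineq}. If $k\geq0$, it follows that $\tau=0$. Hence $M$ is K\"ahler.

The rest is classical. A complete, simply connected K\"ahler surface of constant holomorphic sectional curvature $k$ is holomorphically isometric to $\C P^2$, $\C^2$ or the complex hyperbolic plane, according as $k>0$, $k=0$ or $k<0$ \cite[Ch.~IX, Theorems~7.8, 7.9]{KN}. All three are Einstein. Apply this to the universal cover of $M$. If $k>0$, the deck group is trivial, because every projective transformation of $\C P^2$ has a fixed point. If $k=0$, Bieberbach's theorem says that the translations in the deck group form a lattice, normal and of finite index. So $M$ is a finite free quotient of a flat complex torus.\qed

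\subsection{Proof of Theorem~\ref{pointwise} for $k\geq0$}

When $k$ varies we must control the right side in Proposition~\ref{key}. For this we use the closed form $\tr\Omega$. Let $p=\tr P$, a section of $\det E$, and introduce the $(1,0)$-forms
\[
w=\partial u,\qquad \xi=\psi+\tfrac14w,\qquad \zeta=\xi+\tfrac32\partial k,\qquad \eta=p\,\bar\tau_m\theta^m,\qquad \nu=\zeta+2\eta.
\]
By \eqref{R} we have $\tr R=(\frac32k+\frac14u)\sigma-\tr(\phi\Sigma)$, so $\bar\theta^l\wedge d\tr R=\zeta_l$ by \eqref{wedge}. This has two consequences. First, Lemma~\ref{bianchi} with $X=fI$ gives
\begin{equation}\label{orth}
\int_M\langle\partial f,\nu\rangle=0\qquad\text{for every real function }f.
\end{equation}
Second, the equations $\bar\theta^l\wedge d\tr\Omega=0$ become, by \eqref{Dforms},
\begin{equation}\label{closed}
\zeta+\eta=\overline{p_{,2}}\,\theta^1-\overline{p_{,1}}\,\theta^2.
\end{equation}

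Stokes' theorem for the $3$-forms $\bar p\,Dp\wedge\sigma$ and $u\bar p\,\tau_l\bar\theta^l\wedge\sigma$ gives, respectively,
\[
\int_M|\partial p|^2=\int_M|\bar\partial p|^2+\bigl(3k+\tfrac u2\bigr)|p|^2,\qquad
-\int_M\re\bigl(u\tau_m\overline{p_{,\bar m}}\bigr)=\int_M|\eta|^2+\langle w,\eta\rangle.
\]
Combine these with \eqref{closed}, with $k\geq0$, and with $\sum_m|p_{,\bar m}+\frac54u\tau_m|^2\geq0$. Since $u|p|^2=|\eta|^2$, the result is
\[
\int_M|\zeta+\eta|^2\geq\int_M3|\eta|^2+\tfrac52\langle w,\eta\rangle-\tfrac{25}{16}u^3.
\]
Substituting $\eta=\frac12(\nu-\zeta)$, this reads
\[
\int_M\tfrac12|\nu|^2-2\langle\nu,\zeta\rangle+\tfrac12|\zeta|^2+\tfrac54\langle w,\nu-\zeta\rangle-\tfrac{25}{16}u^3\leq0.
\]
By \eqref{orth} for $f=u$ and $f=k$, we may drop $\langle w,\nu\rangle$ and replace $\langle\nu,\zeta\rangle$ by $\langle\nu,\xi\rangle$. As $\frac12|\nu|^2-2\langle\nu,\xi\rangle\geq-2|\xi|^2$, we obtain
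\begin{equation}\label{extra}
\int_M\tfrac12|\zeta|^2-2|\xi|^2-\tfrac54\langle w,\zeta\rangle-\tfrac{25}{16}u^3\leq0.
\end{equation}
On the other hand, Proposition~\ref{key} and $k\geq0$ give
\[
\int_M2|\xi|^2+\tfrac{11}8|w|^2-\tfrac43\bigl\langle\zeta-\xi,\xi-\tfrac14w\bigr\rangle+2u^3\leq0.
\]
Adding $\frac23$ times \eqref{extra} and completing squares, we arrive at
\[
\int_M\tfrac13\bigl|\zeta-2\xi-\tfrac34w\bigr|^2+\tfrac23|\xi-w|^2+\tfrac{25}{48}|w|^2+\tfrac{23}{24}u^3\leq0.
\]
Hence $\tau=0$, and \eqref{closed} reduces to $\partial k=0$. Theorem~\ref{main} now applies.\qed

\subsection{Proof of Theorem~\ref{pointwise} for $k<0$}

Here we only translate the argument of \cite{LU}, which rests on \cite[Remark~2]{AD}, into our notation; compare also \cite{Kim}.

Split $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$ into commuting ideals, with $\Lambda^-=\mathfrak{su}(2)$. The difference $\nabla-\nabla^g$ takes values in the skew endomorphisms that anticommute with $J$, and these lie in $\Lambda^+$. So the two curvatures have the same $\Lambda^-$-component, namely the trace-free part $\Omega_0$ of $\Omega$. The Ricci tensor is $J$-invariant exactly when the Riemannian curvature operator maps $J$-anti-invariant $2$-forms into $\Lambda^+$ \cite[\S2.1]{AD}, that is, when $\Omega_0$ has type $(1,1)$. By Lemma~\ref{curvature} we then have
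\[
\Omega_0=v\bigl(\Sigma-\tfrac12\sigma I\bigr)+\tfrac12\phi\,\sigma.
\]
By \eqref{wedge}, the equations $\bar\theta^l\wedge D\Omega_0=0$ read $\phi_{ij,l}=2\delta_{il}v_{,j}-\delta_{ij}v_{,l}$. Thus $\psi=3\partial v$ and $|\partial\phi|^2=6|\partial v|^2$, and the second formula of Proposition~\ref{three} becomes
\[
12\int_M|\partial v|^2=\int_Mvu^2.
\]
Since $v\leq\frac k2<0$, both sides vanish. So $\tau=0$ and $k=2v$ is constant. The universal cover is the complex hyperbolic plane, by the result of \cite{KN} quoted above.\qed

\subsection{Further discussion}

For constant $k<0$ and arbitrary Ricci tensor, \eqref{intro-ineq} gives only the bound $2\int_M|\tau|^6\leq3|k|\int_M|\tau|^4$. It does not decide the question, raised in \cite{LU}, whether $M$ must be K\"ahler in that case.

\begin{thebibliography}{99}

\bibitem{ADM}
V.~Apostolov, J.~Davidov and O.~Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3051--3063.

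\bibitem{AD}
V.~Apostolov and T.~Dr\u{a}ghici, \emph{Almost K\"ahler 4-manifolds with $J$-invariant Ricci tensor and special Weyl tensor}, Q. J. Math. \textbf{51} (2000), 275--294; arXiv:math/9911196.

\bibitem{Ba}
A.~Balas, \emph{Compact Hermitian manifolds of constant holomorphic sectional curvature}, Math. Z. \textbf{189} (1985), 193--210.

\bibitem{BG}
A.~Balas and P.~Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. \textbf{190} (1985), 39--43.

\bibitem{Go}
S.~I.~Goldberg, \emph{Integrability of almost Kaehler manifolds}, Proc. Amer. Math. Soc. \textbf{21} (1969), 96--100.

\bibitem{Kim}
I.~Kim, \emph{Self-dual almost-K\"ahler four manifolds}, arXiv:2311.17672.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~II, Interscience, New York, 1969.

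\bibitem{LM}
F.~Lalonde and D.~McDuff, \emph{$J$-curves and the classification of rational and ruled symplectic 4-manifolds}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 3--42.

\bibitem{Le}
C.~LeBrun, \emph{Weyl curvature, del Pezzo surfaces, and almost-K\"ahler geometry}, J. Geom. Anal. \textbf{25} (2015), 1744--1772.

\bibitem{LU}
M.~Lejmi and M.~Upmeier, \emph{Closed almost K\"ahler 4-manifolds of constant non-negative Hermitian holomorphic sectional curvature are K\"ahler}, Tohoku Math. J. (2) \textbf{72} (2020), 581--594; preprint arXiv:1709.05210 (2017).

\bibitem{Liu}
A.-K.~Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.

\bibitem{Se}
K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan \textbf{39} (1987), 677--684.

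\bibitem{Ta}
C.~H.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\bibitem{TWY}
V.~Tosatti, B.~Weinkove and S.-T.~Yau, \emph{Taming symplectic forms and the Calabi--Yau equation}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 401--424.

\end{thebibliography}

\end{document}
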